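\documentclass[preprintnumbers]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title{Binding energies of bosonic multimers at fixed two-body phase shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to the boundary of the allowed region, which binding energies $B_3,\dots,B_N$ of bosonic multimers are compatible with given two-body data.
For any $N$, every sequence satisfying the strict threshold inequalities $B_n>B_k+B_{n-k}$ is reproduced exactly by a pair interaction with the given dimer energies and the given phase shifts, at all energies and in all partial waves.
We also show that an S-wave transformation of arbitrarily short range can make the $N$-boson system collapse, while leaving the two-body data unchanged and the spectra of all the smaller systems almost unchanged.
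\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

The binding energies of three and four particles are strongly correlated in most calculations with short range forces.
This correlation, the Tjon line~\cite{Tjon}, was first found for nucleons.
For resonant bosons it is explained by the absence of a four-body parameter at the leading order of effective field theory (EFT)~\cite{Platter,Stecher}.
An independent four-body scale was advocated in~\cite{Yamashita}, and a four-body force is now known to be required at the next order~\cite{Bazak,Wu}.

Carbonell, Deltuva and Lazauskas~\cite{CDL}, following~\cite{DL}, showed that pair forces alone can break the correlation.
They solved the Faddeev--Yakubovsky equations for a family of rank-2 separable potentials, fitted with about four digits to the same dimer energy $B_2$ and to the same phase shifts up to about $50\,B_2$.
Along this family the tetramer collapses before the trimer does.
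They argued that a similar effect may occur between any two consecutive particle numbers.
A trimer collapse at fixed $B_2$ had been found earlier in~\cite{Delfino}.

The exact form of this freedom is given by the unitary transformations which preserve the two-body $S$ matrix~\cite{Ekstein}.
They have long been used to study off-shell effects~\cite{Coester}.
More recently they have served to explore the nuclear Tjon line~\cite{DET} and to fit light nuclei without three-body forces~\cite{JISP,Daejeon}.
These are numerical studies of particular families.
On the formal side, a phase-equivalent change of the pair force can be compensated by many-body forces, although many-body forces cannot in general be eliminated in this way~\cite{PG,Polyzou}.
To our knowledge, the set of energies $(B_3,\dots,B_N)$ which phase-equivalent pair forces can produce has not been determined, even for $N=4$.

We show here that this set is as large as it can be: apart from its boundary, it is the whole region allowed by the break-up thresholds.
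We also prove, for every $N$ and with exact phase equivalence, the selective collapse seen in~\cite{CDL,DL} for $N=4$.
Both results are analytic.

Section~\ref{Formalism} contains the definitions and the main theorem.
Its proof occupies the next three sections.
We build a classical pair force with prescribed cluster energies in Section~\ref{Classical}, quantize it in Section~\ref{Quantum}, and give it the required phase shifts in Section~\ref{Phases}.
The short range collapse is treated in Section~\ref{Collapse}, and some open problems are listed in the last section.

\section{The formalism}\label{Formalism}

Let us consider identical spinless bosons in three dimensions, in units $\hbar=m=1$, with positions $r_i$ and momenta $p_i$. The relative variables of a pair are
\[ x_{ij}=r_i-r_j,\qquad q_{ij}=\tfrac12(p_i-p_j). \]
The two-body Hamiltonian $h=h_0+v$, with $h_0=q^2=-\Delta_x$, acts on the even functions of $L^2(\mathbb R^3)$.
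An operator will be called \emph{invariant} if it commutes with rotations and with complex conjugation (time reversal).
We say that $h$ is \emph{admissible} if $v$ is bounded, self-adjoint and invariant, and $v(h_0+1)^{-1}$ is compact.
This includes the bounded central potentials which vanish at infinity and the separable potentials of~\cite{CDL}.

After removing the center of mass, the $n$-boson Hamiltonian is
\begin{equation}\label{Hn}
H_n[h]=T_n+\sum_{i<j}v_{ij},\qquad T_n=\frac2n\sum_{i<j}q_{ij}^2 .
\end{equation}
It acts on symmetric functions and contains no many-body force. The binding energies are
\[ B_n[h]=-\inf\operatorname{spec}H_n[h],\qquad B_1=0 . \]
We will restore the center of mass kinetic energy when convenient, since it does not change this infimum.

By a \emph{finite-rank transformation} we mean an invariant unitary operator $U$ such that $U-1$ has finite rank and its range consists of smooth functions of compact support.
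The Hamiltonian $h'=UhU^\dagger$ is then admissible, has the same eigenvalues as $h$, and differs from it by a finite sum of separable terms.
Since $(U^\dagger-1)e^{-ith_0}\to0$ strongly for $t\to\pm\infty$, the wave operators, whenever they exist, satisfy $\Omega'_\pm=U\Omega_\pm$.
Hence $h'$ and $h$ have the same $S$ matrix~\cite{Ekstein}.

Every admissible Hamiltonian obeys the threshold inequalities
\begin{equation}\label{HVZ}
B_n\ge B_k+B_{n-k},\qquad 1\le k<n .
\end{equation}
This is the easy half of the HVZ theorem~\cite{RS}.
One takes trial states for the two clusters, translates one of them to infinity and symmetrizes.
The exchange terms vanish in the limit, and so do the interactions between the clusters, by the compactness of $v(h_0+1)^{-1}$.
A strict inequality means that the $n$-boson ground state energy lies below the corresponding break-up threshold.

\begin{theorem}\label{Th1}
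Let $h$ be admissible, with finitely many negative eigenvalues, and let $N\ge3$.
Set $b_1=0$ and $b_2=B_2[h]$, and let $b_3,\dots,b_N$ be any numbers such that
\begin{equation}\label{Strict}
b_n>b_k+b_{n-k},\qquad 3\le n\le N,\quad 1\le k<n .
\end{equation}
Then there is a finite-rank transformation $U$ for which
\[ B_n[UhU^\dagger]=b_n,\qquad n=3,\dots,N . \]
\end{theorem}

A solution of the non-strict inequalities becomes a solution of (\ref{Strict}) when $\eta n^2$, with $\eta>0$, is added to $b_n$ for $n\ge3$.
The closure of the set of attainable energies is therefore exactly the region (\ref{HVZ}).

For $N=4$, the Tjon line is replaced by the two-dimensional domain
\[ B_3>B_2,\qquad B_4>\max(B_3,2B_2). \]
As an example, the rank-1 model of $^4$He in Table~I of~\cite{CDL} has $B_3=126.39$~mK and $B_4=597.9$~mK.
With the same phase shifts, dimer energy and trimer energy, one can obtain the realistic value $B_4=557.7$~mK, but also $127$~mK or $10$~K.
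One can also have $B_3<3B_2$, which is forbidden for the local potentials covered by the Bruch--Sawada inequality~\cite{BS}.

To obtain exact values we will let the target energies vary.
Fix $\sigma>0$ so small that (\ref{Strict}) holds for all $\beta=(\beta_3,\dots,\beta_N)$ in the cube
\[ Q=\{\beta:\ |\beta_n-b_n|\le\sigma,\ n=3,\dots,N\}, \]
with $\beta_1=0$ and $\beta_2=b_2$. In particular $0\le\beta_n\le b_N+\sigma$ on $Q$.

\section{Classical clusters}\label{Classical}

We first look for a classical pair interaction $f(x,q)$ with one set of wells for each cluster size $n$.
The wells of type $n$ must be able to hold all the pairs of $n$ particles at once, but not those of $n+1$ particles.

Write $z_i=(r_i,p_i)$ and $z_{ij}=(x_{ij},q_{ij})$.
Given $W\subset\mathbb R^6$, we call \emph{$W$-clique} a set of at least two particles with $z_{ij}\in W$ for all its pairs.
Sets and functions on $\mathbb R^6$ are called invariant if they are unchanged by the simultaneous action of $O(3)$ on $x$ and $q$, and by $q\to-q$.

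\begin{lemma}\label{L1}
There are disjoint, compact, invariant sets $W_3,\dots,W_N$, on which $x\neq0$ and $q\ne0$, such that:
\begin{itemize}
\item[(a)] there is a $W_n$-clique of $n$ particles;
\item[(b)] every $(W_3\cup\dots\cup W_N)$-clique is a $W_n$-clique for a single $n$, and has at most $n$ particles.
\end{itemize}
\end{lemma}

\begin{proof}
Choose positive numbers $t^{(n)}_i$, with $4\le n\le N$ and $1\le i\le n$, which are all linearly independent over $\mathbb Q$.
To each label $\alpha=(n,i,j)$, $i<j$, we attach
\[ d_\alpha=|t_i^{(n)}-t_j^{(n)}|,\qquad c_\alpha=t_i^{(n)}+t_j^{(n)} . \]
The $c_\alpha$ are distinct. We define
\begin{eqnarray*}
W_n&=&\{|x|=d_\alpha,\ q=\pm c_\alpha x\ \text{ for some }\alpha=(n,i,j)\},\qquad n\ge4,\\
W_3&=&\{|x|=d,\ |q|=K,\ x\cdot q=0\},
\end{eqnarray*}
with $0<2d<\min d_\alpha$ and $K>2\max c_\alpha d_\alpha$ (any $d,K>0$ will do if $N=3$).
A rigidly rotating equilateral triangle gives (a) for $n=3$.
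For $n\ge4$ we take $r_i=t_i^{(n)}e$ and $p_i=2(t_i^{(n)})^2e$, where $e$ is a unit vector.

Let us prove (b). We refer to the pairs of a clique as its sides.
A triangle with exactly two sides in $W_3$ would violate the triangle inequality for $x$, and one with exactly one such side would violate it for $q$.
Thus either all the sides of a clique are in $W_3$ or none is.

Suppose that four particles $0,1,2,3$ form a $W_3$-clique.
Their positions and their momenta form regular tetrahedra, so the linear map $S$ defined by $Sx_{a0}=q_{a0}$, $a=1,2,3$, is invertible.
The six conditions $x_{ij}\cdot q_{ij}=0$ say that $S$ is antisymmetric. This is impossible in dimension three.

In the remaining case each side has a slope $s=\pm c_\alpha$, defined by $q=sx$, and the slope determines its label and its length.
The three vectors $z_{ij}$ taken around a triangle add up to zero.
If two sides have the same slope, so has the third, and the triangle is equilateral.
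Otherwise the three slopes differ, and the relations $\sum x=\sum sx=0$ force the three positions to be collinear.

Assume that the clique contains an equilateral triangle $ijk$, of slope $s$, and let $l$ be another of its particles.
Since $r_l$ is not a vertex of that triangle, at most one of the triangles $ijl$, $ikl$, $jkl$ is collinear.
The other two are equilateral, so $il$, $jl$ and $kl$ have slope $s$.
It follows that all the sides have slope $s$.
The clique is a regular simplex with a single label, and has at most $4\le n$ particles.

If there is no equilateral triangle, the $k$ particles of the clique lie on a line, at coordinates $0,u_1,\dots,u_{k-1}$.
Each $u_a$ and each $u_a-u_b$, $a\neq b$, is of the form $t_i^{(n)}-t_j^{(n)}$.
On the rational span of the $t$'s, introduce the scalar product which makes them orthonormal.
All these differences have squared norm $2$, whence $\langle u_a,u_b\rangle=1+\delta_{ab}$.
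Differences with distinct $n$ are orthogonal, so all the sides have the same $n$.
The matrix $(1+\delta_{ab})$ is nonsingular, so the $u_a$ are $k-1$ independent vectors in the $(n-1)$-dimensional space spanned by the $t^{(n)}_i-t^{(n)}_j$. Hence $k\le n$.
\end{proof}

Property (b) remains true, for cliques of at most $N$ particles, if each $W_n$ is replaced by its closed $\delta$-neighborhood $\widetilde W_n$ with $\delta$ small.
Otherwise we could fix $z_1=0$ and extract from the counterexamples a subsequence converging, for $\delta\to0$, to a counterexample to the lemma.
We are also free to rescale $x$ and $q$ separately.
We may thus assume that the $\widetilde W_n$ are disjoint and that
\begin{equation}\label{Scale}
|x|\le1,\qquad q^2\ge b_N+\sigma\qquad\text{on }\ \widetilde W=\widetilde W_3\cup\dots\cup\widetilde W_N .
\end{equation}

The depth of the wells of type $n$ is chosen to cancel the kinetic energy (\ref{Hn}) of $n$ particles and to leave the binding energy $\beta_n$:
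\[ w_n(q)=\frac2n\,q^2+\binom n2^{-1}\beta_n . \]
Since $2/k-2/n\ge\binom n2^{-1}$ for $k<n$, (\ref{Scale}) gives
\begin{equation}\label{Sub}
\frac2k\,q^2-w_n(q)\ge0\qquad\text{on }\widetilde W_n,\quad 2\le k<n .
\end{equation}
Let $w_{\max}$ be the maximum of $w_n$ over $\widetilde W_n$, $n$ and $\beta\in Q$.
The wells will be surrounded by a repulsive plateau of height
\[ M=\binom N2w_{\max}+Nb_2 . \]
For the dimers we reserve the shells
\[ D=\{4\le|x|\le R\},\qquad \widetilde D=\{3\le|x|\le R+1\}, \]
where $R\ge16$ will be fixed later. Notice that $M$ does not depend on $R$.

Take continuous invariant functions $\zeta_n(x,q)$ and $\vartheta(x)$ with values in $[0,1]$.
Here $\zeta_n$ equals $1$ on $W_n$ and is supported in $\widetilde W_n$, while $\vartheta$ has compact support and equals $1$ for $|x|\le N(R+1)$.
The interaction and the classical energy are
\begin{equation}\label{f}
f_\beta=M\vartheta\Big(1-\sum_{n=3}^N\zeta_n\Big)-\sum_{n=3}^N\zeta_nw_n,\qquad
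{\cal E}_n(z)=\sum_{i=1}^n\frac{p_i^2}2+\sum_{i<j}f_\beta(z_{ij}).
\end{equation}
By (\ref{Sub}) with $k=2$, we have $q^2+f_\beta\ge0$ everywhere.
At the clique of Lemma~\ref{L1}(a), taken with zero total momentum, ${\cal E}_n=-\beta_n$.

The next lemma shows that no configuration does better, even if every dimer is granted an extra energy gain $M+b_2$.
We denote by $\nu(r_1,\dots,r_n)$ the largest number of disjoint pairs with $x_{ij}\in\widetilde D$.

\begin{lemma}\label{L2}
For $3\le n\le N$ and $\beta\in Q$, one has ${\cal E}_n-(M+b_2)\nu\ge-\beta_n$ everywhere.
\end{lemma}

\begin{proof}
Join $i$ and $j$ if $z_{ij}\in\widetilde W$ or $x_{ij}\in\widetilde D$, and split the particles into connected components.
Between different components $f_\beta\ge0$. The number $\nu$ is additive over the components, and the total kinetic energy is at least the sum of their internal kinetic energies.
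By (\ref{Strict}), it suffices to show that a component of $k\ge2$ particles contributes at least $-\beta_k$.

If the component is a $\widetilde W$-clique, it has $\nu=0$ and it is a $\widetilde W_l$-clique for some $l\ge k$.
Its contribution is at least $\sum[\frac2kq_{ij}^2-w_l(q_{ij})]$.
This equals $-\beta_k$ for $k=l$, and is nonnegative for $k<l$ by (\ref{Sub}).

Suppose now that it is not a clique.
Its diameter is less than $N(R+1)$, so $f_\beta=M$ for each of its pairs outside $\widetilde W$.
If $k=2$, the contribution is at least $M-(M+b_2)=-\beta_2$.
If $k\ge3$, we claim that at least $\nu+1$ pairs are outside $\widetilde W$.
This is clear for $\nu=0$.
For $\nu\ge1$, take $\nu$ disjoint pairs in $\widetilde D$, one of them $ij$, and a third particle $l$.
One of $|x_{il}|$, $|x_{jl}|$ is at least $3/2$, which provides the additional pair.
The contribution is therefore at least
\[ (\nu+1)M-\binom N2w_{\max}-(M+b_2)\nu\ge0 . \qedhere \]
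\end{proof}

\section{Quantum clusters}\label{Quantum}

Let $\psi_a$ be the finitely many bound states of the Hamiltonian $h$ of Theorem~\ref{Th1}, with energies $-\epsilon_a$, $0<\epsilon_a\le b_2$.
We take them orthonormal, each being the product of a real radial function and a real spherical harmonic.
In this section the phase shifts of $h$ are ignored.

\begin{proposition}\label{P1}
There are admissible Hamiltonians $h_\beta$, affine in $\beta\in Q$, and real orthonormal functions $\phi_a\in C_c^\infty$ forming the same multiplets as the $\psi_a$, such that:
\begin{itemize}
\item[(a)] $h_\beta\phi_a=-\epsilon_a\phi_a$, and $h_\beta\ge0$ on the orthogonal complement of the $\phi_a$;
\item[(b)] $|B_n[h_\beta]-\beta_n|\le\sigma/2$ for $3\le n\le N$ and all $\beta\in Q$.
\end{itemize}
\end{proposition}

We use the coherent state method of Berezin and Lieb~\cite{Berezin,Lieb}, after stretching all distances by a large factor $L$.
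Below, $o(1)$ denotes a term whose norm tends to zero when $L\to\infty$ at fixed $R$, uniformly in $\beta$.

\bigskip
\emph{Quantization.}
Let $|z\rangle$ be the product over the $n$ particles of the wave packets
\[ (\pi L)^{-3/4}\exp\Big[-\frac{(\xi_i-Lr_i)^2}{2L}+ip_i\cdot\xi_i\Big], \]
where $\xi_i$ is the position of particle $i$. For a function $F$ on phase space we put
\[ \Op(F)=\int F(z)\,|z\rangle\langle z|\,\prod_i\frac{L^3\,d^3r_i\,d^3p_i}{(2\pi)^3} . \]
This is the compression of the multiplication by $F$ by an isometry. Thus $\Op(1)=1$, $\Op$ preserves inequalities, and $\Op(F)^2\le\Op(F^2)$ for bounded real $F$.
Gaussian integration gives three further properties:
\begin{itemize}
\item[--] $\Op(p_i^2/2)=-\Delta_i/2+3/(4L)$, and likewise $\Op(q^2)=h_0+3/(4L)$.
\item[--] If $F$ depends only on the positions, $\Op(F)$ is the multiplication by the Gaussian average of $F$ around $\xi/L$, with variance $1/(2L)$ in each coordinate.
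\item[--] The product of two packets factorizes into a center of mass packet and a relative one. Hence $\Op(f_\beta(z_{ij}))=(v_\beta)_{ij}$, with a two-body operator $v_\beta$ acting on the relative coordinate only.
\end{itemize}
The symbol $f_\beta$ is invariant, and equals $M\vartheta(x)$ plus a function of compact support in phase space.
So $v_\beta$ is the sum of a bounded local potential vanishing at infinity and a trace class operator, and $h_0+v_\beta$ is admissible.

From $q^2+f_\beta\ge0$ we get $h_0+v_\beta\ge-3/(4L)$.
Let $v_-\ge0$ be the negative part of $h_0+v_\beta$ at the corner of $Q$ where all the $\beta_n$ are largest.
It is compact and invariant, with $\|v_-\|\le3/(4L)$.
As $f_\beta$ decreases with each $\beta_n$,
\[ \tilde h_\beta=h_0+v_\beta+v_-\ge0\qquad\text{for all }\beta\in Q . \]

\bigskip
\emph{The dimers.}
They cannot be placed in a classical well, because three particles could then make three dimer bonds at once.
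We spread them instead over many length scales.
Choose real orthonormal functions $\chi_s\in C_c^\infty(\frac12,1)$, one for each multiplet $s$ of bound states.
If $\psi_a$ belongs to the multiplet $s$ and has angular part $Y_a$, we set
\begin{equation}\label{phi}
\phi_a(x)=\frac{1}{\sqrt{\ln R}\,|x|^{3/2}}\;\chi_s\Big(\frac{\ln(|x|/L)}{\ln R}\Big)\,Y_a(\hat x).
\end{equation}
These functions are orthonormal and supported in $LD$.
Let $P_a$ be the projector on $\phi_a$, $\Pi=\sum_aP_a$, and define
\begin{equation}\label{hb}
h_\beta=(1-\Pi)\tilde h_\beta(1-\Pi)-\sum_a\epsilon_aP_a .
\end{equation}
This Hamiltonian is admissible and satisfies (a). If $h$ has no bound state, $\Pi=0$.

The $\phi_a$ are approximate eigenfunctions of $\tilde h_\beta$ with eigenvalue $M$.
Indeed $\|h_0\phi_a\|=O(L^{-2})$.
Moreover $f_\beta-M$ is bounded and vanishes for $x\in\widetilde D$, so that
\[ \|(v_\beta-M)\phi_a\|^2\le \sup|f_\beta-M|^2\,\langle\phi_a|\Op(1_{x\notin\widetilde D})|\phi_a\rangle\to0 . \]
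Consequently
\begin{equation}\label{hb2}
h_\beta=h_0+v_\beta-\sum_a(M+\epsilon_a)P_a+o(1).
\end{equation}

The choice (\ref{phi}) prevents a particle from belonging to two dimers.

\begin{lemma}\label{L3}
For $n\le N$, with a constant $C$ independent of $R$ and $L$,
\[ \sum_{i<j}\Pi_{ij}\le\Op(\nu)+\frac{C}{\ln R}+o(1). \]
\end{lemma}

\begin{proof}
We first bound $\|\Pi_{12}\Pi_{13}\|$.
Let $y$ and $y'$ be the Jacobi coordinates of particles $3$ and $2$ with respect to the pairs $(12)$ and $(13)$.
The two relative coordinates are $-\frac23(y+2y')$ and $-\frac23(2y+y')$.
The norm of $(P_a)_{12}(P_b)_{13}$ is that of the Faddeev exchange kernel
\[ (4/3)^3\,\phi_a\big(-\tfrac23(y+2y')\big)\,\phi_b\big(-\tfrac23(2y+y')\big). \]
By (\ref{phi}), its modulus is at most $C(\ln R)^{-1}|y+2y'|^{-3/2}|2y+y'|^{-3/2}$.
The integral
\[ \int\frac{d^3y'}{|y+2y'|^{3/2}\,|2y+y'|^{3/2}\,|y'|^{3/2}}=\frac{\rm const}{|y|^{3/2}} \]
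converges. The Schur test with weight $|y|^{-3/2}$ then gives $\|\Pi_{12}\Pi_{13}\|\le C/\ln R$.

Write $\simeq$ for equality up to $O(1/\ln R)$ in norm.
The projectors of disjoint pairs commute, and the product of those of two different overlapping pairs is $\simeq0$.
Hence all the $\Pi_{ij}$ commute in the sense of $\simeq$.
For a set $\mu$ of pairs let
\[ X_\mu=\prod_{e\in\mu}\Pi_e\prod_{e\notin\mu}(1-\Pi_e), \]
with a fixed order inside each product.
Then $X_\mu^\dagger\simeq X_\mu$, $X_\mu X_{\mu'}\simeq\delta_{\mu\mu'}X_\mu$ and $\sum_e\Pi_e\simeq\sum_\mu|\mu|X_\mu$.
Furthermore $X_\mu\simeq0$ unless the pairs of $\mu$ are disjoint.
Let $G_k$ be the sum of the $X_\mu$ over the sets of at least $k$ disjoint pairs. We obtain
\[ \sum_e\Pi_e\simeq\sum_{k\ge1}G_kG_k^\dagger,\qquad\|G_k\|\le1+O(1/\ln R). \]

Let $\nu_0(\xi)$ be the largest number of disjoint pairs with $\xi_i-\xi_j\in LD$.
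The functions in the range of $G_k$ vanish outside $\{\nu_0\ge k\}$, so $G_kG_k^\dagger\le\|G_k\|^2\,1_{\nu_0\ge k}$.
Summing over $k$ gives $\sum_e\Pi_e\le\nu_0+C/\ln R$.
Finally, $\nu(r)\ge\nu_0(\xi)$ whenever $|r_i-\xi_i/L|\le\frac12$ for all $i$. Hence $\nu_0\le\Op(\nu)+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}(b)]
We include the center of mass kinetic energy in $H_n$. By (\ref{hb2}) and Lemmas~\ref{L3} and~\ref{L2},
\[ H_n[h_\beta]\ge\Op\big({\cal E}_n-(M+b_2)\nu\big)-\frac{C(M+b_2)}{\ln R}-o(1)\ge-\beta_n-\frac{C(M+b_2)}{\ln R}-o(1). \]
We fix $R$ so that the middle term is at most $\sigma/4$ in modulus.

In the other direction, (\ref{hb2}) gives $H_n[h_\beta]\le\Op({\cal E}_n)+o(1)$.
As a trial function $\Psi$ we take the normalized symmetrization of $|z^*\rangle$, where $z^*$ is the $n$-particle clique of Lemma~\ref{L1}(a) with zero total momentum.
Its particles have distinct positions, and $|\langle z|z'\rangle|=e^{-L|z-z'|^2/4}$.
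The probability distribution $|\langle z|\Psi\rangle|^2$ therefore concentrates, with Gaussian tails, on the permutations of $z^*$.
The function ${\cal E}_n$ is continuous, symmetric and grows at most quadratically, so $\langle\Psi|\Op({\cal E}_n)|\Psi\rangle\to{\cal E}_n(z^*)=-\beta_n$.
The convergence is uniform in $\beta$, since ${\cal E}_n$ is affine in $\beta$.
It remains to fix $L$ large enough.
\end{proof}

\section{Phase-equivalent multimers}\label{Phases}

The Hamiltonians $h_\beta$ have the right bound state energies, but their phase shifts are unrelated to those of $h$.
We now show that they can be approximated by Hamiltonians exactly phase equivalent to $h$.
The argument is of the Weyl--von Neumann type and uses the idea of Berg's gradual exchange~\cite{Berg}.
We give it in full because we need finite rank, invariance and continuity in $\beta$.

\begin{proposition}\label{P2}
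For every $\eta>0$ there are finite-rank transformations $U_\beta$, $\beta\in Q$, such that $U_\beta hU_\beta^\dagger-h$ is norm continuous in $\beta$ and
\begin{equation}\label{Form}
-\eta(h_0+1)\le U_\beta hU_\beta^\dagger-h_\beta\le\eta(h_0+1).
\end{equation}
\end{proposition}

\begin{proof}
Until the last step, the range of $U-1$ is only required to lie in the domain of $h_0$.

\emph{Bound states.}
In each partial wave, an orthogonal map of the span of the radial functions of the $\psi_a$ and $\phi_a$ carries the former to the latter.
This defines an invariant unitary $U_0$, with $U_0-1$ of finite rank, such that $U_0\psi_a=\phi_a$.
The operators $U_0hU_0^\dagger$ and $h_\beta$ coincide on the range of $\Pi$.
From now on we work in its orthogonal complement, where they are both nonnegative.
We call them there $A$ and $A+w_\beta$.
The difference $w_\beta$ is bounded, relatively compact and affine in $\beta$.

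\emph{Reduction to matrices.}
For $\tau>0$, let $\hat A=\tau\lfloor A/\tau\rfloor$, so that $\|A-\hat A\|\le\tau$.
By Weyl's theorem~\cite{RS}, $A$ has essential spectrum $[0,\infty)$ in every even partial wave.
Each eigenvalue $j\tau$ of $\hat A$, $j=0,1,\dots$, is thus infinitely degenerate in each of them.

Let $F$ be a subspace spanned by finitely many real multiplets of eigenvectors of $\hat A$, and $P$ its projector.
The operator $(\hat A+1)^{-1/2}w_\beta(\hat A+1)^{-1/2}$ is compact, and $P$ commutes with $\hat A$.
We can therefore take $F$ so large that, for all $\beta\in Q$,
\begin{equation}\label{PwP}
\pm(Pw_\beta P-w_\beta)\le\tau(\hat A+1).
\end{equation}
For an integer $m$, we introduce on $F$ the matrices
\[ C_s=\Big(1-\frac sm\Big)P\hat AP+\frac sm\,P(A+w_\beta)P,\qquad s=0,\dots,m . \]
They are invariant and nonnegative. Their spectra lie in a bounded interval $[0,\Gamma]$ independent of $s$ and $\beta$, and
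\[ \|C_s-C_{s-1}\|\le(\|w_\beta\|+\tau)/m . \]

\emph{Copies of the matrices in the continuum.}
For $s=1,\dots,m$ and $0\le j\le\Gamma/\tau+1$, choose invariant isometries $I_{js}$ from $F$ into the eigenspace $\hat A=j\tau$.
By the infinite degeneracy, their ranges can be taken orthogonal to each other and to $F$.
Let $\gamma_j$ be real continuous functions supported in $[j\tau-\tau,j\tau+\tau]$, with $\sum_{j\ge0}\gamma_j^2=1$ on $[0,\infty)$.
We define $J_0$ as the inclusion of $F$, and
\[ J_s=\sum_jI_{js}\,\gamma_j(C_s),\qquad s=1,\dots,m . \]
These are invariant isometries with mutually orthogonal ranges, and they are continuous in $\beta$.
We have $\hat AJ_0=J_0C_0$ and, for $s\ge1$,
\[ \|\hat AJ_s-J_sC_s\|^2=\Big\|\sum_j(j\tau-C_s)^2\gamma_j(C_s)^2\Big\|\le\tau^2 . \]
The errors for different $s$ have orthogonal ranges.
Hence $\Delta=\sum_s(\hat AJ_s-J_sC_s)J_s^\dagger$ has norm at most $\tau$.
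With the projector $E=\sum_sJ_sJ_s^\dagger$, we find
\begin{equation}\label{Block}
\hat A=\sum_{s=0}^mJ_sC_sJ_s^\dagger+(1-E)\hat A(1-E)+\Delta',\qquad\Delta'=\Delta+\Delta^\dagger(1-E),\quad\|\Delta'\|\le2\tau .
\end{equation}

\emph{Cyclic exchange.}
Let $V_\beta$ be the unitary operator which shifts the copies cyclically:
\[ V_\beta=1-E+\sum_{s=1}^{m}J_sJ_{s-1}^\dagger+J_0J_m^\dagger . \]
Conjugation by $V_\beta$ replaces, in (\ref{Block}), the block $C_0$ by $C_m$ and every other block $C_s$ by $C_{s-1}$. Therefore
\[ \big\|V_\beta\hat AV_\beta^\dagger-\hat A-J_0(C_m-C_0)J_0^\dagger\big\|\le4\tau+(\|w_\beta\|+\tau)/m . \]
Here $J_0(C_m-C_0)J_0^\dagger=Pw_\beta P+P(A-\hat A)P$. Using $\|A-\hat A\|\le\tau$ three times, together with (\ref{PwP}), we arrive at
\[ \pm\big(V_\beta AV_\beta^\dagger-A-w_\beta\big)\le7\tau+(\|w_\beta\|+\tau)/m+\tau(A+1). \]
Extend $V_\beta$ by the identity on the range of $\Pi$.
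On the whole space $(1-\Pi)(A+1)(1-\Pi)\le C(h_0+1)$, with $C$ independent of $\tau$ and $m$.
Taking $\tau$ small and then $m$ large, we obtain (\ref{Form}) for $V_\beta U_0$, with $\eta/2$ in place of $\eta$.

\emph{Smoothing.}
The ranges of all the operators $V_\beta U_0-1$ lie in one finite-dimensional space $F'$ of real multiplets, contained in the domain of $h_0$.
Approximate these multiplets by smooth ones of compact support and orthonormalize them.
This gives an invariant isometry $\iota:F'\to C_c^\infty$ with $\|(h_0+1)(\iota-1)|_{F'}\|$ as small as we wish.
Then
\[ U_\beta=1+\iota\,(V_\beta U_0-1)\,\iota^\dagger \]
is a finite-rank transformation, continuous in $\beta$.
This last replacement changes the transformed Hamiltonian by less than $\eta/2$ in norm, uniformly in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Summing (\ref{Form}) over the pairs and using (\ref{Hn}), we get
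\[ \pm\big(H_n[U_\beta hU_\beta^\dagger]-H_n[h_\beta]\big)\le\eta\Big(\frac n2T_n+\binom n2\Big)\le\frac{\eta n}2\big(H_n[h_\beta]+C\big). \]
The constant $C$ does not depend on $\eta$ or $\beta$, because the interactions $h_\beta-h_0$ are uniformly bounded.
For $\eta$ small enough, the variational principle shows that the two binding energies differ by at most $\sigma/2$.
By Proposition~\ref{P1}, the continuous functions $\Phi_n(\beta)=B_n[U_\beta hU_\beta^\dagger]$ then satisfy $|\Phi_n(\beta)-\beta_n|\le\sigma$.
The map $\beta\mapsto b+\beta-\Phi(\beta)$ thus sends $Q$ into itself.
By Brouwer's theorem it has a fixed point, at which $\Phi_n(\beta)=b_n$ for $n=3,\dots,N$.
\end{proof}

\section{Short range collapse}\label{Collapse}

The transformations used so far act in several partial waves and over large distances.
The effect described in~\cite{CDL} is instead due to an S-wave structure close to the origin.
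We show that such a structure suffices to control the $N$-boson energy alone.

\begin{theorem}\label{Th2}
Let $h$ be admissible and $N\ge3$. There are positive constants $c$, $C$, $E_0$ and $\rho_0$ with the following property.
For every $\rho<\rho_0$ and every $b$ with $B_N[h]\le b\le c/\rho^2$, there is a finite-rank transformation $U$, acting only in the S wave and in the ball $|x|\le\rho$, such that $h'=UhU^\dagger$ satisfies $B_N[h']=b$ and
\begin{equation}\label{Res}
\big\|(H_n[h']+E_0)^{-1}-(H_n[h]+E_0)^{-1}\big\|\le C\sqrt\rho,\qquad 2\le n<N .
\end{equation}
The rank of $U-1$ is bounded by a number depending only on $N$.
\end{theorem}

By (\ref{Res}), each isolated level of fewer than $N$ bosons, ground or excited, moves by $O(\sqrt\rho)$, and its spectral projector converges when $\rho\to0$.
No other level appears in these systems, except in a shrinking neighborhood of their thresholds.
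Meanwhile the $N$-boson binding energy can diverge like $\rho^{-2}$.

The mechanism is the one behind the Hall--Post inequalities and Borromean binding~\cite{HP,RF}.
Equation (\ref{Hn}) can be written as
\begin{equation}\label{HPost}
H_n[h]=\sum_{i<j}\Big[h-\Big(1-\frac2n\Big)h_0\Big]_{ij},
\end{equation}
and this decomposition can be saturated by Gaussian states.
We will lower the kinetic energy of a Gaussian by a factor lying between $1-2/(N-1)$ and $1-2/N$, without lowering that of any other state by appreciably more.

\begin{lemma}\label{L4}
There are a normalized Gaussian $g$, a number $c_1$ with $1-2/(N-1)<c_1<1$, and a real antisymmetric finite-rank operator $G$, built from smooth radial functions supported in $|x|\le1$, such that $U_\theta=e^{\theta G}$ satisfies
\begin{eqnarray}
U_\theta h_0U_\theta^\dagger&\ge&c_1h_0,\qquad0\le\theta\le\pi/2,\label{Lo}\\
\langle g|U_{\pi/2}h_0U_{\pi/2}^\dagger|g\rangle&<&(1-2/N)\,\langle g|h_0|g\rangle .\label{Up}
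\end{eqnarray}
\end{lemma}

\begin{proof}
Take $c_0$ strictly between $1-2/(N-1)$ and $1-2/N$, and set $\lambda=c_0^{-1/a}$.
The integer $a$ is chosen so large that $c_0/\lambda$ and $c_0\lambda$ are in the same open interval.
Let $\hat h$ be equal to $\lambda^j$ on the spectral subspace $\lambda^j\le h_0<\lambda^{j+1}$, $j\in\mathbb Z$. Then $\hat h\le h_0\le\lambda\hat h$.

Let $g$ be any centered isotropic Gaussian and $e_j$ its normalized component in the $j$-th subspace.
Choose a real radial unit vector $e_j'$ in the subspace $j-a$, orthogonal to $e_{j-a}$.
All the $e_j$ and $e'_j$ are orthonormal. We put
\[ G=\sum_{|j|\le J}\big(|e_j\rangle\langle e_j'|-|e_j'\rangle\langle e_j|\big). \]
The operator $U_\theta$ rotates the planes $(e_j,e_j')$, on which $\hat h$ has the eigenvalues $\lambda^j$ and $c_0\lambda^j$.
Hence $U_\theta\hat hU_\theta^\dagger\ge c_0\hat h$ and $U_\theta h_0U_\theta^\dagger\ge(c_0/\lambda)h_0$.
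Moreover $U_{\pi/2}^\dagger e_j=e_j'$ for $|j|\le J$, while the other $e_j$ are fixed.
Thus $\langle g|U_{\pi/2}\hat hU_{\pi/2}^\dagger|g\rangle\to c_0\langle g|\hat h|g\rangle$ for $J\to\infty$, and (\ref{Up}) holds for large $J$.

Now approximate $e_j$ and $e_j'$ by real radial $C_c^\infty$ functions in the norm $\|h_0^{1/2}\cdot\|+\|h_0^{-1/2}\cdot\|$.
This is possible because $1/q^2$ is locally integrable in three dimensions.
The operator $h_0^{1/2}Gh_0^{-1/2}$ changes little in norm, and so does its exponential $h_0^{1/2}U_{\theta}h_0^{-1/2}$, uniformly for $|\theta|\le\pi/2$.
Inequality (\ref{Lo}) is equivalent to $\|h_0^{1/2}U_\theta h_0^{-1/2}\|\le c_1^{-1/2}$, and the left hand side of (\ref{Up}) is $\|h_0^{1/2}U_{-\pi/2}\,g\|^2$.
Both inequalities therefore survive, with $c_1$ slightly below $c_0/\lambda$.
A common dilation of $G$ and $g$ brings the supports into the unit ball.
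\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Dilate $U_\theta$ and $g$ to the ball of radius $\rho\le1$, and let $h^\theta$ be the transform of $h$ by the dilated $U_\theta$.

Consider a product of $N$ identical single-particle Gaussians with the center of mass factor removed.
For every pair it factorizes into a Gaussian of $x_{ij}$ and a function of the other Jacobi coordinates, and we choose the width so that this Gaussian is the dilated $g$.
By (\ref{HPost}) and (\ref{Up}),
\[ B_N[h^{\pi/2}]\ge\frac{2c}{\rho^2}-\binom N2\|v\| \]
for some $c>0$. This exceeds $c/\rho^2$ when $\rho$ is small.
Since $B_N[h^\theta]$ is continuous in $\theta$ and $h^0=h$, some $\theta$ gives $B_N[h^\theta]=b$.
We call $U$ the corresponding transformation and $h'=UhU^\dagger$.

For $n<N$, (\ref{Lo}) gives
\[ H_n[h']\ge\Big[1-\frac n2(1-c_1)\Big]T_n-\binom n2\|v\| , \]
and the bracket is positive.
For a large $E_0$, the operator $(H_n[h']+E_0)^{-1}(T_n+1)^{1/2}$ is thus bounded uniformly in $\rho$ and $\theta$.
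The operator $(T_n+1)(H_n[h]+E_0)^{-1}$ is also bounded, and $T_n\ge q_{ij}^2$ commutes with $q_{ij}^2$.
By the resolvent identity, (\ref{Res}) reduces to the two-body estimate
\begin{equation}\label{Two}
\big\|(h_0+1)^{-1/2}(h'-h)(h_0+1)^{-1}\big\|\le C\sqrt\rho .
\end{equation}

The operator $Z=U-1$ is a finite sum, with bounded coefficients, of terms $|u_\rho\rangle\langle u'_\rho|$.
Here $u_\rho(x)=\rho^{-3/2}u(x/\rho)$, and $u,u'$ run over a fixed finite set of $C_c^\infty$ functions. We have
\[ h'-h=Zh_0+h_0Z^\dagger+Zh_0Z^\dagger+ZvU^\dagger+vZ^\dagger . \]
Scaling gives $|\langle u_\rho|h_0|u'_\rho\rangle|\le C\rho^{-2}$ and
\begin{align*}
\|(h_0+1)^{-1/2}u_\rho\|&\le C\rho, & \|(h_0+1)^{-1/2}h_0u_\rho\|&\le C\rho^{-1},\\
\|(h_0+1)^{-1}u_\rho\|&\le C\|u_\rho\|_{L^1}\le C\rho^{3/2}, & \|(h_0+1)^{-1}h_0u_\rho\|&\le C .
\end{align*}
The five terms contribute to (\ref{Two}) at most a constant times $\rho$, $\rho^{1/2}$, $\rho^{1/2}$, $\rho$ and $\rho^{3/2}$, respectively.
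\end{proof}

\section{Conclusion}\label{Conclusions}

The two-body $S$ matrix and the dimer spectrum, even when known exactly, restrict the ground state energies of bosonic multimers only through the break-up thresholds.
Any finite list of such energies satisfying (\ref{Strict}) is reproduced by pair forces alone.
Such a list can therefore never establish by itself the presence of a many-body force.
The proof of Theorem~\ref{Th1} applies equally to spinless fermions, with odd partial waves and antisymmetrized trial functions.

These results do not contradict the universal relations of EFT, which concern states much larger than the range of the force.
The clusters of Theorem~\ref{Th1} lie inside that range, and the collapsed state of Theorem~\ref{Th2} is confined to the scale $\rho$.
They show that an assumption on the range or on the locality of the interaction is unavoidable in any derivation of a Tjon-like correlation.
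Theorem~\ref{Th2} shows in addition that, for no $N$, can accurate spectra of the smaller systems exclude a deep $N$-boson state.

The following questions are left open:
\begin{itemize}
\item Which points on the boundary of the region (\ref{HVZ}) are attained exactly.
\item Which region is obtained when the range of the nonlocality is bounded, or when only the S wave is modified. Our proof of Theorem~\ref{Th1} gives no useful bound on the range or on the rank.
\item To what extent excited levels and atom-multimer scattering lengths can be prescribed together with the ground state energies.
\end{itemize}

\end{document}
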